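# A short proof of the persistence classification for Gaussian autoregressive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo, Ding and Yan showed that the persistence probability of a Gaussian autoregressive process falls into one of five regimes, determined by the zeros of the generating polynomial. We give a short proof of their whole classification. The proof also removes the $o(1)$ errors from the exponents in the two regimes where they occurred. Beyond elementary linear algebra and probability, it uses only Šidák's inequality.

## 1. The theorem

Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, and let $a_1,\dots,a_L$ be real with $a_L\neq0$. Put $X_n=0$ for $n\le0$, and
$$X_n=\sum_{j=1}^L a_jX_{n-j}+\xi_n\quad(n\ge1),\qquad \Omega_N=\{X_1,\dots,X_N\ge0\},\qquad p_N=\mathbb P(\Omega_N).$$
Let $m(\lambda)$ be the multiplicity of $\lambda$ as a zero of $Q(z)=z^L-\sum_j a_jz^{L-j}$. Set
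$$r=\max\{|\lambda|:Q(\lambda)=0\},\qquad m=m(r),\qquad M=\max_{|\lambda|=r}m(\lambda).$$
Thus $m=0$ if $Q(r)\ne0$. Sums and products over $\lambda$ run over distinct zeros of $Q$. The constants $c,C>0$ depend only on $Q$ and may change from line to line.

**Theorem.** *Exactly one of the following cases occurs, and the stated bounds hold for all $N\ge1$.*

**(a)** *If $r>1$ and $m=M$, then $p_N\ge c$.*

**(b)** *If $r<1$ or $m=0$, then $e^{-CN}\le p_N\le e^{-cN}$.*

**(c)** *If $r=1$ and $1\le m<M$, then $e^{-CN^\alpha}\le p_N\le e^{-cN^\alpha}$, where $\alpha=1-m/M$.*

**(d)** *If $r>1$ and $1\le m<M$, then $cN^{-\beta}\le p_N\le CN^{-\beta}$, where*
$$\beta=\frac12\sum_{|\lambda|=r}(m(\lambda)-m)_+\,(m(\lambda)-m+1)_+ .$$

**(e)** *If $r=1$ and $m=M$, then $cN^{-C}\le p_N\le CN^{-c}$.*

### Previous results

The classification is the main theorem of Dembo, Ding and Yan [4, Theorem 1.1]. They start time at $0$ and write $r^\star$, $m(r^\star)$, $m^\star$ for our $r$, $m$, $M$. Their conclusions are
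$$p_N=\exp(-N^{\alpha+o(1)})\ \text{ in (c)},\qquad p_N=N^{-\beta+o(1)}\ \text{ in (d)},$$
and are equivalent to ours in (a), (b) and (e). Earlier, Baumgarten [3] studied order two in detail and gave partial results for higher orders. I know of no other proof of the general classification. The paper [4] also contains a separate theorem on the exponent for one family of order three, which is not treated here.

### What is new

Parts (c) and (d) above are sharper than in [4]. The main contribution is the proof, which rests on two reductions.

- **Upper bounds.** On $\Omega_N$ we have $0\le X_n\le Y_n$, where $Y$ is a Gaussian process involving only the *positive* zeros of $Q$ (Lemma 1). So we never have to locate a time at which an oscillating term is negative. This replaces the rotation lemmas of [4].
- **Lower bounds.** One deterministic shift reduces persistence to a symmetric event $\{|X_n|\le f_n,\ n\le N\}$ (Lemma 2). This replaces the separate multi-stage constructions in [4] for (a), (c), (d) and the two subcases of (e).

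One computation then gives the lower bounds in both (c) and (e). Another gives (a), (d) and the case $r>1$ of (b). We do not need Slepian's lemma, the FKG inequality, the Gaussian correlation inequality or Jordan forms, all of which are used in [4].

Several ingredients are known. The polynomial multiplier in Lemma 1 goes back to Poincaré (see [7]). It is used in [4] for case (b), to show that a filtered process is positive; here it is used to dominate $X$. Lemma 2 is an application of the classical shift inequality for symmetric sets (see [6]). For shifts and ball probabilities in persistence problems, see [1] and [5]. Combining a dyadic decomposition with Šidák's inequality is a standard small-ball method (see [2, 6]). The choice of time scales in the upper bounds for (c) and (e), and the volume count behind $\beta$, follow [4].

We quote one result.

**Šidák's inequality** [8]. *If $(Z_1,\dots,Z_d)$ is any centered Gaussian vector and $t_1,\dots,t_d>0$, then*
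$$\mathbb P(|Z_a|\le t_a\text{ for all }a)\ge\prod_a\mathbb P(|Z_a|\le t_a).$$

## 2. Three lemmas

Sequences indexed by $n\ge1$ are extended by zero to $n\le0$. Let $B$ be the shift $(Bx)_n=x_{n-1}$. The recursion reads $q(B)X=\xi$, where
$$q(z)=1-\sum_j a_jz^j=\prod_\lambda(1-\lambda z)^{m(\lambda)}.$$
Write $1/q(z)=\sum_{k\ge0}h_kz^k$, so that $h_0=1$, and put $h_k=0$ for $k<0$. By partial fractions,
$$X_n=\sum_{i=1}^n h_{n-i}\xi_i,\qquad h_k=\sum_\lambda H_\lambda(k)\lambda^k\quad(k\ge0),\tag{1}$$
where $H_\lambda$ is a polynomial of degree exactly $m(\lambda)-1$.

The vector $(X_1,\dots,X_N)$ has density $\prod_{n\le N}\varphi\big((q(B)x)_n\big)$, where $\varphi$ is the standard normal density. This is at least $e^{-CN}$ on $[0,1]^N$. Hence $p_N\ge e^{-CN}$ for every $Q$, which is **the lower bound in (b)**. Since $0<p_N\le1/2$, it suffices to prove the remaining bounds for large $N$.

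**Lemma 1 (domination).** *There is a real sequence $(y_k)_{k\ge0}$ with*
$$|y_k|\le C\sum_{\lambda>0}k^{m(\lambda)-1}\lambda^k\quad\text{for all large }k,$$
*such that $Y_n=\sum_{i=1}^n y_{n-i}\xi_i$ satisfies $0\le X_n\le Y_n$ on $\Omega_N$ for all $n\le N$.*

*Proof.* Let $\lambda\notin(0,\infty)$ be a zero of $Q$. Some power $\lambda^\nu$ has nonpositive real part: take the least $\nu\ge1$ with $\nu|\arg\lambda|\ge\pi/2$. The polynomial
$$F_\lambda(z)=(1-\lambda^\nu z^\nu)(1-\bar\lambda^\nu z^\nu)=1-2\operatorname{Re}(\lambda^\nu)z^\nu+|\lambda|^{2\nu}z^{2\nu}$$
has nonnegative coefficients and is divisible by $1-\lambda z$.

Let $F=\prod_{\lambda\notin(0,\infty)}F_\lambda^{m(\lambda)}$ and $Y=F(B)X$. Since $F$ has nonnegative coefficients and $F(0)=1$, we have $Y_n\ge X_n$ on $\Omega_N$ for $n\le N$. Also $\sum_k y_kz^k=F(z)/q(z)$. This rational function has poles only at the points $1/\lambda$ with $\lambda>0$, of order at most $m(\lambda)$. Partial fractions give the bound on $y_k$. ∎

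**Lemma 2 (shift).** *For every nonnegative sequence $f$,*
$$p_N\ge\exp\Big(-\frac12\sum_{n=1}^N(q(B)f)_n^2\Big)\;\mathbb P(|X_n|\le f_n\text{ for all }n\le N).$$

*Proof.* Let $\mu$ be the standard Gaussian measure on $\mathbb R^N$, and let $v=((q(B)f)_n)_{n\le N}$. Let $A=-A$ be the set of inputs $(\xi_n)_{n\le N}$ for which $|X_n|\le f_n$ for all $n\le N$. Adding $v$ to the input adds $f$ to $X$. Therefore
$$p_N\ge\mu(A+v)=e^{-|v|^2/2}\int_A e^{-v\cdot x}\,d\mu(x)=e^{-|v|^2/2}\int_A\cosh(v\cdot x)\,d\mu(x)\ge e^{-|v|^2/2}\mu(A).\qquad∎$$

**Lemma 3 (no cancellation).** *Fix finitely many distinct pairs $(\omega,j)$ with $|\omega|=1$ and $j\in\{0,1,\dots\}$. There is $\kappa>0$ such that, for all large $N$ and all complex $z_{\omega,j}$,*
$$\frac1N\sum_{N/2<n\le N}\Big|\sum_{\omega,j}z_{\omega,j}\,n^j\omega^n\Big|^2\ge\kappa\sum_{\omega,j}|z_{\omega,j}|^2N^{2j}.$$

*Proof.* The left side is a quadratic form in the variables $z_{\omega,j}N^j$, with matrix entries
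$$\frac1N\sum_{N/2<n\le N}(n/N)^{j+j'}(\omega\overline{\omega'})^n.$$
If $\omega\ne\omega'$, this tends to $0$ by summation by parts. If $\omega=\omega'$, it tends to $\int_{1/2}^1t^{j+j'}dt$. The limit matrix is block diagonal, and each block is the Gram matrix of distinct monomials. So the limit is positive definite. ∎

Write $\sigma_n^2=\operatorname{Var}X_n=\sum_{k<n}h_k^2\ge1$. When $r=1$, we have
$$|h_k|\le C(k+1)^{M-1}\quad(k\ge0),\qquad cn^{M-1/2}\le\sigma_n\le Cn^{M-1/2}\quad(n\ge1).\tag{2}$$
The upper bounds follow from (1). For the lower bound, apply Lemma 3 to the terms of (1) with $|\lambda|=1$; the other terms decay exponentially.

## 3. Upper bounds for $r\le1$

**Case (b) with $r\le1$.** Every positive zero of $Q$ is less than $1$, so $\sum_k|y_k|<\infty$. Hence $T=\sum_{n\le N}Y_n$ is a centered Gaussian variable with variance at most $CN$. On $\Omega_N$, the identity $\xi=q(B)X$ and Lemma 1 give
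$$\sum_{n\le N}|\xi_n|\le C\sum_{n\le N}X_n\le CT.$$
Since $\mathbb E|\xi_1|>1/2$, Chernoff's bound yields
$$p_N\le\mathbb P\Big(\sum_{n\le N}|\xi_n|\le N/2\Big)+\mathbb P(CT\ge N/2)\le2e^{-cN}.$$

**Case (c).** Let $\ell=\lceil N^{m/M}\rceil$. By Lemma 1,
$$p_N\le\mathbb P\Big(\max_{n\le N}Y_n>\sigma_\ell\Big)+\mathbb P\big(0\le X_{k\ell}\le\sigma_\ell\text{ for }1\le k\le N/\ell\big).$$
For $n\le N$ we have $\operatorname{Var}Y_n\le CN^{2m-1}$. By (2), the first term is therefore at most
$$N\exp\big(-c\,\ell^{2M-1}/N^{2m-1}\big)\le Ne^{-cN^\alpha}.$$
Given $\xi_1,\dots,\xi_{(k-1)\ell}$, the variable $X_{k\ell}$ is Gaussian with variance $\sigma_\ell^2$. It lies in $[0,\sigma_\ell]$ with conditional probability at most $(2\pi)^{-1/2}<1/2$. So the second term is at most $2^{-\lfloor N/\ell\rfloor}\le e^{-cN^\alpha}$.

**Case (e).** For $n\le n'$, (1) and (2) give
$$|\operatorname{Cov}(X_n,X_{n'})|\le Cn^M(n')^{M-1}\le C\sigma_n\sigma_{n'}\sqrt{n/n'}.$$
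Fix a large integer $K$ and let $d=\lfloor\log_KN\rfloor$. Consider the covariance matrix of $(X_{K^k}/\sigma_{K^k})_{1\le k\le d}$. Its diagonal entries are $1$. In each row, the absolute values of the other entries sum to at most $C\sum_{j\ge1}K^{-j/2}\le1/2$. So its eigenvalues lie in $[1/2,3/2]$, and the vector has density at most $\pi^{-d/2}e^{-|x|^2/3}$. Integrating over the positive orthant gives
$$p_N\le(\sqrt3/2)^d\le CN^{-c}.$$

## 4. Lower bounds in (c) and (e)

Let $r=1$ and $1\le m\le M$. Put
$$\alpha=1-\frac mM,\qquad \gamma=\frac mM\Big(M-\frac12\Big),\qquad R_N=\begin{cases}N^\alpha,&m<M,\\ \log N,&m=M.\end{cases}$$
Both lower bounds follow from $p_N\ge e^{-CR_N}$. We will show that, for a suitable constant $C_0$,
$$\mathbb P(|X_n|\le C_0n^\gamma\text{ for all }n\le N)\ge e^{-CR_N}.\tag{3}$$

To see that (3) suffices, take $f_n=C_0n^\gamma$ in Lemma 2. The polynomial $q$ is divisible by $(1-z)^m$, and the $m$-th difference of $n^\gamma$ is $O(n^{\gamma-m})$. Hence
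$$\sum_{n\le N}(q(B)f)_n^2\le C\sum_{n\le N}n^{2(\gamma-m)}=C\sum_{n\le N}n^{\alpha-1}\le CR_N.$$
It remains to prove (3).

**Step 1: binary decomposition.** A *block* is an integer interval $I=(t-2^j,t]$, where $j\ge0$ and $t$ is a positive multiple of $2^j$. Its *generation* is the integer $k$ with $2^k\le t<2^{k+1}$. Generation $k$ consists of $2^{k-j}$ blocks of length $2^j$ for each $0\le j\le k$.

Let $X_n^I=\sum_{i\in I}h_{n-i}\xi_i$. For $n>t$, this sequence satisfies the recursion with no input. So all the variables $X_n^I$ with $n\ge t$ lie in the span of $X_t^I,\dots,X_{t-L+1}^I$. Choose an orthonormal basis $(Z_{I,a})_a$ of this span in $L^2(\mathbb P)$. It consists of at most $L$ standard normal variables.

Suppose $2^k\le n<2^{k+1}$. The binary expansion of $n$, read from the leading digit, partitions $(0,n]$ into a family $\mathcal D_n$ of blocks. For example, $\mathcal D_{13}=\{(0,8],(8,12],(12,13]\}$. These blocks have distinct lengths and all belong to generation $k$.

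If $I\in\mathcal D_n$ has right endpoint $t$, then $t\le n<t+|I|$. Hence $\operatorname{Var}X_n^I\le\sigma_{2|I|}^2$. Expand each $X_n^I$ in its basis. By (2) and the Cauchy–Schwarz inequality,
$$|X_n|\le\sum_{I\in\mathcal D_n}|X_n^I|\le C\sum_{I\in\mathcal D_n}|I|^{M-1/2}\max_a|Z_{I,a}|.\tag{4}$$

**Step 2: a sufficient event.** Let $\ell_k=2^{km/M}$, and define
$$\varepsilon(u)=\begin{cases}u^{-1/4},&0<u\le1,\\ u^{-M},&u>1,\end{cases}\qquad w(u)=\begin{cases}u^{1/4},&0<u\le1,\\ u^{-1/2},&u>1.\end{cases}$$
Then $u^{M-1/2}\varepsilon(u)\le w(u)$. Summing two geometric series shows that $\sum_{j\in\mathbb Z}w(2^j/\ell)\le C$ for every $\ell>0$.

Let $A$ be the event that
$$|Z_{I,a}|\le\varepsilon(|I|/\ell_k)$$
for every $0\le k\le\log_2N$, every block $I$ of generation $k$, and every $a$. On $A$, for $n\le N$ with $2^k\le n<2^{k+1}$, (4) gives
$$|X_n|\le C\ell_k^{M-1/2}\sum_jw(2^j/\ell_k)\le C2^{k\gamma}\le C_0n^\gamma.$$

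**Step 3: its probability.** For a standard normal variable $Z$,
$$-\log\mathbb P(|Z|\le\varepsilon(u))\le Cu\,w(u).$$
For $u\le1$, this holds because $\mathbb P(|Z|>u^{-1/4})\le\min\{1/2,\ u^{5/4}\,\mathbb E|Z|^5\}$. For $u>1$, the left side is at most $C+M\log u\le Cu^{1/2}$.

Šidák's inequality now gives
$$-\log\mathbb P(A)\le C\sum_{0\le k\le\log_2N}\ \sum_{j=0}^k2^{k-j}\,\frac{2^j}{\ell_k}\,w\Big(\frac{2^j}{\ell_k}\Big)\le C\sum_{0\le k\le\log_2N}2^{\alpha k}\le CR_N.$$
This proves (3), and completes cases (c) and (e).

## 5. The case $r>1$

We prove (a), (d) and the remaining part of (b) together. Fix $s\in(1,r)$ with $s>|\lambda|$ for every zero $\lambda$ of modulus less than $r$. Put
$$W=\sum_{i\ge1}s^{-i}|\xi_i|,\qquad f_n=\begin{cases}n^{m-1}r^n,&m\ge1,\\ s^n,&m=0.\end{cases}$$
Then $W<\infty$ almost surely. Lemma 1 gives $|y_{n-i}|\le Cf_ns^{-i}$ for $1\le i\le n$. Hence
$$|X_n|\le CWf_n\quad\text{for all }n\le N,\text{ on }\Omega_N.\tag{5}$$

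**Step 1: isolate the terms that grow faster than $f_n$.** Define $h_k^*=\sum_{|\lambda|=r}H_\lambda(k)\lambda^k$ for all $k\in\mathbb Z$. Then $|h_k-h_k^*|\le Cs^k$ for all $k\in\mathbb Z$. For $k\ge0$ this follows from the choice of $s$. For $k<0$ it follows from $h_k=0$ and $s<r$.

So $X_n$ differs by at most $CWs^n$ from
$$\sum_{i\ge1}h^*_{n-i}\xi_i=\sum_{|\lambda|=r}\ \sum_{0\le j<m(\lambda)}G_{\lambda,j}\,n^j\lambda^n,\qquad\text{where}\quad G_{\lambda,j}=\sum_{i\ge1}\frac{H_\lambda^{(j)}(-i)}{j!}\,\lambda^{-i}\xi_i.$$
The identity is Taylor's formula for $H_\lambda$ at $-i$. Since $|G_{\lambda,j}|\le CW$, the terms with $j<m$ have modulus at most $CWf_n$. With
$$J=\{(\lambda,j):|\lambda|=r,\ m\le j<m(\lambda)\},$$
we obtain
$$\Big|X_n-\sum_{(\lambda,j)\in J}G_{\lambda,j}\,n^j\lambda^n\Big|\le CWf_n\qquad(n\ge1).\tag{6}$$

**Step 2: the law of the coefficients.** The variables $G_{\lambda,j}$ are linearly independent over $\mathbb C$. Indeed, suppose $\sum z_{\lambda,j}G_{\lambda,j}=0$, and put $U_\lambda=\sum_jz_{\lambda,j}H_\lambda^{(j)}/j!$. The coefficient of each $\xi_i$ must vanish, so $\sum_{|\lambda|=r}U_\lambda(-i)(r/\lambda)^i=0$ for all $i\ge1$. By Lemma 3, every $U_\lambda$ is zero. The polynomials $H_\lambda^{(j)}$, $j<m(\lambda)$, are nonzero and have distinct degrees, so every $z_{\lambda,j}$ is zero.

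Since $q$ is real, $G_{\bar\lambda,j}=\overline{G_{\lambda,j}}$. Replace each conjugate pair in $(G_{\lambda,j})_{(\lambda,j)\in J}$ by the real and imaginary parts of one member. This gives a nondegenerate centered Gaussian vector $G\in\mathbb R^d$, where $d=|J|$. Its density is bounded above, and is bounded away from zero on compact sets.

Write $\xi_i=b_i\cdot G+\xi_i'$, where $b_i\cdot G=\mathbb E[\xi_i\mid G]$. The Gaussian sequence $(\xi_i')$ is independent of $G$. Both summands have variance at most $1$, so $|b_i|\le C$ by nondegeneracy. Therefore $W'=\sum_is^{-i}|\xi_i'|$ is independent of $G$, has all moments finite, and satisfies
$$W\le W'+C|G|.\tag{7}$$

For $j\ge m$, set
$$\delta_j=\begin{cases}N^{m-1-j},&m\ge1,\\ (s/r)^{N/2},&m=0,\end{cases}\qquad\text{and let}\quad\Delta=\prod_{(\lambda,j)\in J}\delta_j.$$
The conditions $|G_{\lambda,j}|\le t\delta_j$ for $(\lambda,j)\in J$ confine $G$ to a product of intervals and discs. Its volume is a constant times $t^d\Delta$. In case (a), $J$ is empty, $W'=W$ and $\Delta=1$.

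**Step 3: $p_N\le C\Delta$.** On $\Omega_N$, (5) and (6) give
$$\Big|\sum_{(\lambda,j)\in J}G_{\lambda,j}\,n^j(\lambda/r)^n\Big|\le CWf_nr^{-n}\qquad(N/2<n\le N).$$
By Lemma 3, $|G_{\lambda,j}|\le CW\delta_j$ for all $(\lambda,j)\in J$. Each $\delta_j$ tends to $0$ as $N\to\infty$, so (7) forces $W\le2W'$ on $\Omega_N$ for large $N$. Conditioning on $W'$, we get
$$p_N\le\mathbb P\big(|G_{\lambda,j}|\le CW'\delta_j\text{ for all }(\lambda,j)\in J\big)\le C\,\mathbb E[(W')^d]\,\Delta\le C\Delta.$$

**Step 4: $p_N\ge c\Delta$ when $m\ge1$.** Choose a constant $K$ with $\mathbb P(W'\le K)\ge1/2$. By independence, the event
$$\{W'\le K\}\cap\{|G_{\lambda,j}|\le\delta_j\text{ for all }(\lambda,j)\in J\}$$
has probability at least $c\Delta$. On this event, (7) gives $W\le C$. Also, for $n\le N$ and $(\lambda,j)\in J$,
$$|G_{\lambda,j}\,n^j\lambda^n|\le(n/N)^{j-m+1}f_n\le f_n.$$
So (6) gives $|X_n|\le C_1f_n$ for all $n\le N$, with $C_1$ independent of $N$.

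Since $(1-rz)^m$ divides $q(z)$, we have $(q(B)f)_n=0$ for $n>L$. Thus the exponential factor in Lemma 2, applied to $C_1f$, is bounded below by a positive constant. Hence $p_N\ge c\Delta$.

**Conclusion.** If $m=0$, then $J$ is nonempty and $\Delta\le(s/r)^{N/2}$. Step 3 then completes (b). If $m\ge1$, then $\Delta=N^{-\beta}$, because
$$\sum_{(\lambda,j)\in J}(j-m+1)=\frac12\sum_{|\lambda|=r}(m(\lambda)-m)_+\,(m(\lambda)-m+1)_+=\beta.$$
Steps 3 and 4 give (d) when $m<M$. When $m=M$ we have $\beta=0$, and Step 4 gives (a). The theorem is proved. ∎
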